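\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\lb}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\bb}{\mathfrak b}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
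\newcommand{\Ga}{\Gamma}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Uniform projective normality of wonderful varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lb$ be an ample line bundle on an arbitrary wonderful variety in
characteristic zero. We show that, for $k\geq 39$, the multiplication of the
sections of $\lb^k$ by those of any globally generated line bundle is
surjective. In particular $\lb^k$ defines a projectively normal embedding,
whatever the group, the dimension and the rank. For a projective toroidal
spherical variety of rank $r$ we deduce that $\lb^k$ is projectively normal for
$k\geq r+39$; this bound is optimal up to the additive constant.
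\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simply connected semisimple group over an algebraically closed
field $\kk$ of characteristic zero. A smooth projective $G$-variety $X$ is
\emph{wonderful} of rank $r$ if it has an open orbit whose complement consists
of $r$ smooth divisors with normal crossings and non empty intersection, and
the partial intersections of these divisors are the orbit closures. As in
\cite{Lu,BL,BGM}, we require the center of $G$ to act trivially. Flag varieties
and complete symmetric varieties are examples, and every spherical homogeneous
space has an associated wonderful variety.

Answering a question of Faltings \cite{F}, Chiriv\`\i\ and Maffei \cite{CM}
proved that on a complete symmetric variety the multiplication of sections of
globally generated line bundles is surjective; the group case is due to Kannan
\cite{Ka}. Later results treat particular families: rank one \cite{Tc}, model
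varieties of simply connected type and comodel varieties \cite{BGM}, and the
varieties attached to spherical nilpotent orbits \cite{BGM,BCG,BG1,BG2}. Bravi,
Gandini and Maffei posed the question for all wonderful varieties, and found
that surjectivity fails for the model variety of $\mathrm{SO}(2n+1)$, $n\geq4$
\cite[\S9]{BGM}. So some positivity is needed, and the problem is to know how
much. Castelnuovo--Mumford regularity gives projective normality of the powers
of an ample line bundle with exponent at least $\dim X$. We show that an
absolute constant is enough. Put
\[
c(G)=\begin{cases}
7&\text{if all simple factors of $G$ are of type $\mathsf A$,}\\
14&\text{if they are all classical, but not all of type $\mathsf A$,}\\
39&\text{otherwise.}
\end{cases}
\]

\begin{theoremA}
Let $X$ be a wonderful $G$-variety. If $\lb$ is a tensor product of at least
$c(G)$ ample line bundles and $\lb'$ is globally generated, then
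$\Ga(X,\lb)\otimes\Ga(X,\lb')\to\Ga(X,\lb\otimes\lb')$ is surjective.
\end{theoremA}

Thus the section ring of any ample line bundle on any wonderful variety is
generated in degrees at most $39$. Our second result concerns \emph{toroidal}
spherical varieties, those in which no color contains a $G$-orbit. They may be
singular and may have many closed orbits.

\begin{theoremB}
Let $Y$ be a projective toroidal spherical variety of rank $r$, for any
connected reductive group, and let $\lb$ be an ample line bundle on $Y$. For
$k\geq r+39$ the map $\Ga(Y,\lb)\otimes\Ga(Y,\lb^k)\to\Ga(Y,\lb^{k+1})$ is
surjective, and $\lb^k$ is very ample and projectively normal.
\end{theoremB}

For toric varieties, whose rank is the dimension, the optimal bound is $r-1$
\cite{EW,BGT}. So only the additive constant in Theorem~B can be improved.
Pasquier \cite{Pa} extended the toric bound for very ampleness to horospherical
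varieties. Ruzzi \cite{Ru} used \cite{CM} to reduce the problem for smooth
toroidal symmetric varieties to a toric one.

We outline the proof of Theorem~A. The method of \cite{CM,BGM} is to list
certain minimal cases, the low triples, and to check each of them. We need
neither such a list nor the classification of wonderful varieties of higher
rank. The task is to show that a highest weight vector in the Cox ring of $X$
belongs to the ideal generated by the module $V_D$ attached to a color $D$. We
invert the equations of the colors along which this vector vanishes to high
order, and we restrict to a slice for the resulting parabolic subgroup. Then we
differentiate the equation of $D$ along root vectors, one level at a time,
until we reach a module for the Levi subgroup whose dual also occurs on the
slice. A positivity argument controls the powers of the boundary equations
created in this process. Pairing the module with its dual, as in
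\cite[\S3]{CM}, solves the problem on the slice. The solution is lifted to $X$
by the description of highest weight vectors in a tensor product given in
\cite{PRV}. The positivity required depends only on the lengths of certain root
strings in $V_D$, and these are bounded uniformly in Section~\ref{sweights}.

We do not obtain the best possible constant. By \cite{BGM} it cannot be $0$, as
it is for complete symmetric varieties. Whether $1$ always suffices is left
open.

\section{Preliminaries on wonderful varieties}\label{sprelim}

Fix a maximal torus and a Borel subgroup $T\subset B$ of $G$. Let $U$ be the
unipotent radical of $B$, let $S$ be the set of simple roots, and let
$(\cdot,\cdot)$ be the scalar product on weights given by the Killing form. For
$\ga\in\N S$ we write $\supp\ga\subset S$ for the set of simple roots with non
zero coefficient.

Let $X$ be a wonderful $G$-variety. Its \emph{colors} are the $B$-stable prime
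divisors which are not $G$-stable. They form a basis $\De$ of $\Pic(X)$. For
$N\in\Z\De$ we denote by $\lb_N$ the corresponding line bundle and by $N(Q)$ the
coefficient of the color $Q$. The canonical section $f_Q$ of $\lb_Q$ is a
$B$-eigenvector of some weight $\om(Q)$. We extend $\om$ linearly to $\Z\De$ and
abbreviate $\pr{\om(N)}{\al}$ to $\pr{N}{\al}$.

Let $\Si\subset\Z\De$ be the set of classes of the $G$-stable prime divisors,
and let $s_\si$, for $\si\in\Si$, be their $G$-invariant canonical sections. The
weights $\om(\si)$ are the \emph{spherical roots}. They are linearly
independent, and we identify $\Z\Si$ with its image under $\om$. We write
$t\leq_\Si t'$ if $t'-t\in\N\Si$, and we say that $\si$ \emph{occurs} in
$t=\sum t_\si\si$ if $t_\si\neq0$. Put $s^t=\prod s_\si^{t_\si}$ and
$f_F=\prod f_Q^{F(Q)}$. For $F\in\N\De$ let $V_F$ be the simple $G$-module
generated by $f_F$.

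\begin{proposition}[\cite{Br1,Br2}]\label{pcox}
The line bundle $\lb_N$ is globally generated (resp.\ ample) if and only if
$N(Q)\geq0$ (resp.\ $N(Q)>0$) for all $Q\in\De$. The Cox ring
$R=\bigoplus_{N\in\Z\De}\Ga(X,\lb_N)$ is a finitely generated normal domain, and
\[
R=\bigoplus_{t\in\N\Si,\ F\in\N\De}s^tV_F ,
\]
where $s^tV_F$ has degree $t+F$ and highest weight $\om(F)$.
\end{proposition}

Each $V_F$ is base point free, because its base locus is $G$-stable and no
color contains the unique closed orbit.

A simple root $\al$ \emph{moves} a color $Q$ if $\pr{Q}{\al}\neq0$. Let
$\De(\al)$ be the set of colors moved by $\al$, and let $S^p$ be the set of
simple roots which move no color. A color is \emph{of type $a$} if it is moved
by an element of $S\cap\Si$.

\begin{proposition}[\cite{Lu}, {\cite[\S\S1.1, 1.2]{BL}}, {\cite[\S2.1]{Br2}}]
\label{pluna}\mbox{}
\begin{enumerate}[i)]
\item The set $\Si$ is contained in $\N S$ and is a basis of a root system. In
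particular $(\si,\si')\leq0$ for distinct $\si,\si'\in\Si$.
\item The set $\De(\al)$ has two elements if $\al\in\Si$, and at most one
otherwise. We have $\pr{N}{\al}=e\sum_{Q\in\De(\al)}N(Q)$, where $e=2$ if
$2\al\in\Si$ and $e=1$ otherwise.
\item Let $Q$ be of type $a$. Then all simple roots moving $Q$ lie in $\Si$, and
$\si(Q)\leq1$ for $\si\in\Si$, with equality exactly when $\si$ is a simple root
moving $Q$. If $Q$ is not of type $a$, then $\om(Q)$ is a sum of at most two,
possibly equal, fundamental weights.
\item For $\si\in\Si$ the set $\supp\si\smallsetminus S^p$ has at most two
elements. If one of them satisfies $\pr{\si}{\al}\leq0$, then $\supp\si$ is
connected and contains a multiple bond.
\item For $\si\in\Si$ and $Q\in\De$ we have $\si(Q)\leq2$. If equality holds,
then $Q$ is the only color moved by the roots in $\supp\si$.
\end{enumerate}
\end{proposition}

Parts iv) and v) are read from the list of wonderful varieties of rank one
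\cite[\S1.1.6]{BL}. From ii) and iii) we get
\begin{equation}\label{eneg}
\al(Q)\leq0\qquad\text{if }\al\in S\cap\Si\text{ and }Q\notin\De(\al).
\end{equation}
The following standard positivity argument will be used twice.

\begin{lemma}\label{ldominant}
Let $S'\subset S$ and $\kappa\in\Z\Si$. Suppose that $\kappa_\si\geq0$ whenever
$\supp\si\not\subset S'$, and that $\pr{\kappa}{\al}\geq0$ for all $\al\in S'$.
Then $\kappa\in\N\Si$.
\end{lemma}
\begin{proof}
Write $\kappa=\kappa_+-\kappa_-$, where $\kappa_\pm\in\N\Si$ and no spherical
root occurs in both. Then $\kappa_-\in\N S'$ and $(\kappa_+,\kappa_-)\leq0$.
Hence $0\leq(\kappa,\kappa_-)\leq-(\kappa_-,\kappa_-)$, so $\kappa_-=0$.
\end{proof}

\section{The slices}\label{sslices}

In this section we fix a subset $J\subset\De$ and study the ideal generated by
$V_D$, for a color $D$, after inverting the equations of the colors in $J$. The
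outcome is Proposition~\ref{pdescent}.

Put $I=\De\smallsetminus J$, $\rho_J=\sum_{Q\in J}Q$ and $f=f_{\rho_J}$. The
stabilizer of the line $\kk f$ is a parabolic subgroup $P$, with unipotent
radical $U_P$ and Levi subgroup $M\supset T$. The simple roots of $M$ form the
set
\[
S_M=\{\al\in S\mid\De(\al)\subset I\}.
\]
The \emph{level} $\lev(\beta)$ of $\beta\in\Z S$ is the sum of the coefficients
in $\beta$ of the simple roots outside $S_M$. It defines a grading
$\g=\bigoplus\g_i$ of the Lie algebra of $G$. The Lie algebra of $P$ is
$\p=\bigoplus_{i\geq0}\g_i$, and $\g$ is generated by $\p$ and $\g_{-1}$.

Let $A=R[1/f]$ and $A_0=A^{U_P}$. The ring $A$ is graded by $\Z\De$; the group
$P$ acts on it by automorphisms and $\g$ acts by derivations.

\begin{proposition}[Local structure theorem, \cite{BLV},
{\cite[Theorem 2.3]{Kn1}}]
Let $Z\subset\Spec A$ be the zero scheme of the functions $xf$, for
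$x\in\bigoplus_{i<0}\g_i$. Then $Z$ is $M$-stable and the action map
$U_P\times Z\to\Spec A$ is an isomorphism.
\end{proposition}

So $A=\kk[U_P]\otimes A_0$, and restriction to the slice $Z$ is a graded
$M$-equivariant ring homomorphism
\[
\pi\colon A\longrightarrow A_0
\]
which is the identity on $A_0$. Every $U_P$-stable ideal $\bb\subset A$ equals
$\kk[U_P]\otimes(\bb\cap A_0)$. Therefore
\begin{equation}\label{eideal}
\pi(\bb)=\bb\cap A_0,\qquad\text{and}\qquad
\pi(V)\subset\bb\ \Longrightarrow\ V\subset\bb
\end{equation}
for every $U_P$-stable subspace $V\subset A$.

We call $F\in\Z\De$ \emph{admissible} if $F(Q)\geq0$ for all $Q\in I$. In this
case $f_F\in A_0$ generates a simple $M$-module $W_F$. For $F\in\N\De$ we have
$W_F=V_F^{U_P}$, so Proposition~\ref{pcox} gives
\[
A_0=\bigoplus_{t\in\N\Si,\ F\text{ admissible}}s^tW_F .
\]
We call these summands the \emph{components} of $A_0$. A component is
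determined by its degree $t+F$ and its highest weight $\om(F)$, since $\om$ is
injective on $\Z\Si$. Hence:
\begin{itemize}
\item[$(*)$] every graded $M$-submodule of $A_0$ is a sum of components, and a
component contained in a sum of graded $M$-submodules is contained in one of
them.
\end{itemize}

\begin{definition}
An admissible $F$ is \emph{dualizable} if the ideal $W_FA_0$ contains
$s^\kappa$ for some $\kappa\in\N\Si$.
\end{definition}

For instance every $F\in\Z J$ is dualizable, as $f_F$ is then a unit.

\begin{lemma}\label{ldual}
Let $F$ be dualizable.
\begin{enumerate}[i)]
\item There is an admissible $F'$ such that $W_{F'}\simeq W_F^*$, the element
$\xi=F+F'$ lies in $\N\Si$ and has level zero, and multiplication maps the line
$(W_F\otimes W_{F'})^M$ onto $\kk s^\xi$. Moreover $F'(Q)=0$ for every $Q\in I$
which is moved by no root in $S_M$.
\item If $s^\kappa W_F\subset s^tW_{F_1}A_0$, then $t\leq_\Si\kappa$ and $F_1$ is
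dualizable.
\end{enumerate}
\end{lemma}
\begin{proof}
i) By $(*)$ some $s^\kappa$ lies in the product of $W_F$ with a single component
$s^{t}W_{F'}$. Then $\xi=\kappa-t\in\N\Si$ and $s^\xi\in W_FW_{F'}$; comparing
degrees, $\xi=F+F'$. As $s^\xi$ is $M$-invariant, the two simple modules are dual
to each other and their invariant line is mapped onto $\kk s^\xi$. The lowest
weight of $W_F$ is thus $-\om(F')$, so $\xi\in\N S_M$.

Suppose that $Q\in I$ is moved by no root in $S_M$ and that $F'(Q)>0$. Then
$f_Q$ is an $M$-eigenvector, so $W_{F'}=f_QW_{F'-Q}$. It follows that $f_Q$
divides $s^\xi f^n$ in $R$ for some $n$. This is impossible, since $s^\xi f^n$
does not vanish on $Q$.

ii) The ideal $s^tA_0$ is the sum of the components $s^{t'}W_{F''}$ with
$t\leq_\Si t'$, so $t\leq_\Si\kappa$. Then $s^{\kappa-t}W_FA_0\subset W_{F_1}A_0$,
and the second claim follows.
\end{proof}

The next lemma is the key step. It says that a module which is not dualizable
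has a derivative whose boundary factor stays within a prescribed bound.

\begin{lemma}\label{lstep}
Let $F$ be admissible and not dualizable, and let $\kappa\in\N\Si$ be such that
$\kappa-F$ is admissible. Then $\pi(\g_{-1}W_F)$ contains a component
$s^\de W_{F-\de}$ with $\de\neq0$ and $\de\leq_\Si\kappa$.
\end{lemma}
\begin{proof}
The $M$-module $\pi(\g_{-1}W_F)$ is homogeneous of degree $F$, so it is a sum of
components $s^\de W_{F-\de}$. Looking at weights we find $\lev(\de)=1$. Since
$\Si\subset\N S$, each such $\de$ is the sum of one spherical root $\si(\de)$ of
level one and of spherical roots supported in $S_M$.

We claim that $\si(\de)$ occurs in $\kappa$ for at least one of these components.
Assume the contrary. Let $\bb$ be the ideal of $A$ generated by $W_F$ and by the
$s_\si$ such that $\si$ does not occur in $\kappa$. It is $P$-stable, and
$\pi(\g_{-1}W_F)\subset\bb$. The space $W_F+\g_{-1}W_F$ is $U_P$-stable, because
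for $i>0$ the space $\g_i$ kills $W_F$ and $[\g_i,\g_{-1}]\subset\p$. By
\eqref{eideal} it is contained in $\bb$. So the derivations in $\g_{-1}$ send the
generators of $\bb$ into $\bb$, and $\bb$ is stable under all of $\g$.

Choose $n$ such that $F_1=F+n\rho_J\in\N\De$. Then $f_{F_1}\in\bb$, hence
$V_{F_1}\subset\bb$. As $\kappa-F$ is admissible, we can choose $n'\geq0$ such that
$N=\kappa+n'\rho_J$ satisfies $N-F_1\in\N\De$. The subspace $V_{F_1}V_{N-F_1}$ of
$\Ga(X,\lb_N)$ is base point free. So $\bigoplus_{k\geq0}\Ga(X,\lb_{kN})$ is a
finite module over its symmetric algebra, and $\Ga(X,\lb_{kN})\subset V_{F_1}R$
for large $k$. In particular $(s^\kappa f^{n'})^k\in\bb$. Therefore
\[
s^{k\kappa}\in\pi(\bb)=W_FA_0+\sum_{\kappa_\si=0}s_\si A_0 .
\]
By $(*)$ we get $s^{k\kappa}\in W_FA_0$. So $F$ is dualizable, a contradiction.
The claim is proved.

Take $\de$ as in the claim. In $\kappa-\de$ all spherical roots not supported in
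$S_M$ have non negative coefficient. Moreover $\kappa-\de=(\kappa-F)+(F-\de)$ is
admissible, so $\pr{\kappa-\de}{\al}\geq0$ for all $\al\in S_M$. By
Lemma~\ref{ldominant} we have $\de\leq_\Si\kappa$.
\end{proof}

\begin{proposition}\label{pdescent}
Let $D$ be a color and let $\ga\in\N\Si$ be such that $\ga-D$ is admissible. Then
the set
\[
\cT=\{t\in\N\Si\mid t\leq_\Si\ga,\ D-t\text{ is dualizable},\
s^tW_{D-t}\subset\pi(V_D)\}
\]
is not empty.
\end{proposition}
\begin{proof}
The ideal $V_DA$ is stable under $P$ and $\g$, and it contains $W_D$. Choose
$t'\leq_\Si\ga$ in $\N\Si$ maximal such that $F=D-t'$ is admissible and
$s^{t'}W_F\subset V_DA$. By \eqref{eideal} we also have
$s^{t'}\pi(\g_{-1}W_F)\subset V_DA$. If $F$ were not dualizable,
Lemma~\ref{lstep} with $\kappa=\ga-t'$ would contradict the maximality of $t'$. So
$F$ is dualizable.

Now $s^{t'}W_F\subset\pi(V_D)A_0$, and $\pi(V_D)$ is a sum of components of degree
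$D$. By $(*)$ we have $s^{t'}W_F\subset s^tW_{D-t}A_0$ for one of them, and
$t\in\cT$ by Lemma~\ref{ldual}~ii).
\end{proof}

\section{Projective normality}\label{snormality}

We now lift the result of the previous section from the slice to $X$ and prove
Theorems~A and~B. One combinatorial ingredient, Proposition~\ref{pweights}, is
postponed to Section~\ref{sweights}.

\begin{lemma}[{\cite[Theorem 2.1]{PRV}}]\label{lprv}
Let $V$ be a finite dimensional $G$-module and let $H\in\N\De$. Let $v\in V$ be a
vector of weight $\mu$ such that $e_\al^{\pr{H}{\al}+1}v=0$ for all $\al\in S$,
where $e_\al$ is a root vector. Then there is a $U$-equivariant map
$\varphi\colon V_H^*\to V$ which sends a lowest weight vector to $v$. If $(b_i)$
is a basis of weight vectors of $V_H$, with dual basis $(b_i^*)$, then
$\sum_i\varphi(b_i^*)\otimes b_i$ is $U$-invariant of weight $\mu+\om(H)$.
\end{lemma}

Indeed, over the Lie algebra of $U$, the module $V_H^*$ is generated by its
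lowest weight vector, subject only to the relations in the statement.

\begin{proposition}\label{pdivision}
Let $J\subset\De$, let $D\in I=\De\smallsetminus J$, let $\ga\in\N\Si$ and let $m$
be a positive integer. Assume that:
\begin{enumerate}[a)]
\item $\ga(Q)>0$ for all $Q\in I$;
\item no $\al\in S\cap\Si$ with $\De(\al)\subset J$ occurs in $\ga$;
\item $|\pr{\mu}{\al}|\leq m$ for all $\al\in S$ and all weights $\mu$ of $V_D$
such that $\om(D)-\mu$ is supported in $S_M\cup\supp\ga$;
\item $\pr{\ga-D}{\al}\geq m$ for all $\al\in S_M\smallsetminus S^p$.
\end{enumerate}
Let $\nu\in\N J$ satisfy $\nu(Q)\geq m$ for all $Q\in J$, and $\nu(Q)\geq2m$ for
all $Q\in J$ of type $a$. Then $s^\ga f_\nu\in V_DR$.
\end{proposition}
\begin{proof}
By a) the element $\ga-D$ is admissible. Choose $t$ of minimal level in the set
$\cT$ of Proposition~\ref{pdescent}. Put $F=D-t$, take $F'$ and $\xi$ as in
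Lemma~\ref{ldual}, and set
\[
\tau=t+\xi,\qquad\eta=D-\tau=-F',\qquad H=\nu-\eta .
\]
Let $W\subset V_D$ be a simple $M$-submodule with $\pi(W)=s^tW_F$, and let $v$ be
a lowest weight vector of $W$. Its weight is $\om(\eta)$. Since $\tau$ is
supported in $S_M\cup\supp\ga$, condition c) gives
\begin{equation}\label{ebound}
|\pr{\eta}{\al}|\leq m\qquad\text{for all }\al\in S.
\end{equation}
We prove that $\tau\leq_\Si\ga$, that $H\in\N\De$, and that
$s^\tau f_\nu\in V_DV_H$. Together these imply the proposition.

\emph{First step: $\tau\leq_\Si\ga$.} We know that $t\leq_\Si\ga$ and that $\xi$ is
supported in $S_M$. For $\al\in S_M\smallsetminus S^p$, condition d) and
\eqref{ebound} give
\[
\pr{\ga-\tau}{\al}=\pr{\ga-D}{\al}+\pr{\eta}{\al}\geq0 ,
\]
while for $\al\in S^p$ this number is zero. So Lemma~\ref{ldominant} applies.

\emph{Second step: $H\in\N\De$.} We first check that
\begin{equation}\label{eI}
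-m\leq\eta(Q)\leq0\qquad\text{for all }Q\in I.
\end{equation}
The upper bound holds because $F'$ is admissible. If $Q$ is moved by some
$\al\in S_M$, then $\eta$ is non positive on $\De(\al)\subset I$, so
$\eta(Q)\geq\pr{\eta}{\al}\geq-m$. Otherwise $\eta(Q)=0$ by Lemma~\ref{ldual}. In
particular $H(Q)\geq0$ for $Q\in I$.

Next we check that $\eta(Q')\geq-m$ also for every $Q'\in J$ of type $a$. If
$\De(\al)=\{Q',Q''\}$ for some $\al\in S$ and some $Q''\in I$, then
$\eta(Q')=\pr{\eta}{\al}-\eta(Q'')\geq-m$ by \eqref{ebound} and \eqref{eI}.
Otherwise, by b) and the first step, no simple root moving $Q'$ occurs in
$\tau$. Then $\tau(Q')\leq0$ by Proposition~\ref{pluna}~iii), and $\eta(Q')\geq0$.

Finally let $Q\in J$ be moved by $\al$. If $Q$ is not of type $a$, then
$\De(\al)=\{Q\}$ and $\eta(Q)\leq m\leq\nu(Q)$. If it is of type $a$, then
$\De(\al)=\{Q,Q'\}$ and
\[
\eta(Q)=\pr{\eta}{\al}-\eta(Q')\leq2m\leq\nu(Q).
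\]

\emph{Third step: a highest weight vector in $V_D\otimes V_H$.} We verify that
$v$ satisfies the hypothesis of Lemma~\ref{lprv}. If $\al\in S_M$, then
$\pr{H}{\al}=-\pr{\eta}{\al}$, and the required relation holds because $v$ is a
lowest weight vector for $M$. If $\al\notin S_M$, then $\al$ moves a color in $J$,
so $\pr{\nu}{\al}\geq m$. Suppose that $e_\al^pv\neq0$. Condition c) applies to the
weight of this vector and gives $\pr{\eta}{\al}+2p\leq m$. Hence
$p\leq m-\pr{\eta}{\al}\leq\pr{H}{\al}$, as required.

We obtain a $U$-invariant vector
$\Theta=\sum_i\varphi(b_i^*)\otimes b_i\in V_D\otimes V_H$ of weight $\om(\nu)$.
This weight is orthogonal to $S_M$, so $\Theta$ is an $M$-eigenvector.

\emph{Fourth step: the image of $\Theta$ in $R$ is not zero.} Write
$\Theta=\sum_{j\geq0}\Theta_j$, where $\Theta_j$ collects the terms for which
$\om(H)$ minus the weight of $b_i$ has level $j$. The grading of $V_H$ by level is
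$M$-stable, so each $\Theta_j$ is zero or an $M$-eigenvector of weight $\om(\nu)$.
Let $\theta$ and $\theta_j$ be the images of $\Theta$ and $\Theta_j$ under
multiplication. They have degree $D+H=\tau+\nu$. Hence each $\pi(\theta_j)$ is a
scalar multiple of $s^\tau f_\nu$.

The part of level zero of $V_H$ is $W_H=f_\nu W_{F'}$. Its dual is generated under
$U\cap M$ by the lowest weight vector, so $\varphi$ maps it onto $W$. Thus
$\Theta_0$ is a non zero $M$-eigenvector in $W\otimes W_H$. Since $\pi$ maps $W$
isomorphically onto $s^tW_F$, Lemma~\ref{ldual}~i) shows that $\pi(\theta_0)\neq0$.

Let $j>0$. The first factors in $\Theta_j$ lie in the $M$-submodule
$V'\subset V_D$ spanned by the vectors whose weight $\mu$ satisfies
$\lev(\om(D)-\mu)=\lev(t)-j$. Suppose that $\pi(\theta_j)\neq0$. Then
$s^\tau f_\nu\in\pi(V')A_0$. By $(*)$ we have
$s^\tau W_\nu\subset s^{t_1}W_{D-t_1}A_0$ for some component $s^{t_1}W_{D-t_1}$ of
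$\pi(V')$. As $\nu$ is dualizable, Lemma~\ref{ldual}~ii) shows that $D-t_1$ is
dualizable and that $t_1\leq_\Si\tau\leq_\Si\ga$. So $t_1\in\cT$ and
$\lev(t_1)=\lev(t)-j$, against the choice of $t$.

Therefore $\pi(\theta)=\pi(\theta_0)$ is a non zero multiple of $s^\tau f_\nu$.
Since $\theta$ is $U$-invariant, $\theta=\pi(\theta)$. This proves
$s^\tau f_\nu\in V_DV_H$.
\end{proof}

Let $m(G)$ be $3$, $6$ or $16$ in the three cases of the definition of $c(G)$.
With $m=m(G)$ we have
\[
c(G)=2m+\lceil m/2\rceil-1 .
\]

\begin{proof}[Proof of Theorem~A]
Write $\lb=\lb_E$. By Proposition~\ref{pcox} we have $E(Q)\geq c(G)$ for all
$Q\in\De$, and the class of $\lb'$ is a sum of colors. Adding a color to $E$
preserves these inequalities. So it is enough to prove that, for every color
$D$,
\[
\Ga(X,\lb_{E+D})=V_D\cdot\Ga(X,\lb_E).
\]
The right side is the part of degree $E+D$ of the $G$-stable ideal $V_DR$. The
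left side is generated as a $G$-module by the vectors $s^\ga f_\la$ with
$\ga\in\N\Si$, $\la\in\N\De$ and $\ga+\la=E+D$. We show that each of them lies in
$V_DR$. This is clear if $\la(D)>0$, so we assume $\la(D)=0$.

Put $m=m(G)$. Let $J$ consist of the colors $Q$ of type $a$ with $\la(Q)\geq2m$,
together with the other colors $Q$ with $\la(Q)\geq m$. Then $D\in I$. For
$Q\in I$ the number $(\ga-D)(Q)=E(Q)-\la(Q)$ is at least $\lceil m/2\rceil$ if $Q$
is of type $a$, and at least $m$ otherwise. By Proposition~\ref{pluna}~ii), $\ga$
satisfies conditions a) and d) of Proposition~\ref{pdivision}.

By Proposition~\ref{pweights} there is $\ga'\in\N\Si$ which satisfies a), b) and
c), and such that $\ga-\ga'$ is a sum of elements of
$(S\cap\Si)\smallsetminus S_M$. For $\al\in S_M$ we then have
$\pr{\ga'}{\al}\geq\pr{\ga}{\al}$, so $\ga'$ satisfies d) as well. Let
$\nu=\sum_{Q\in J}\la(Q)Q$. Proposition~\ref{pdivision} gives
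$s^{\ga'}f_\nu\in V_DR$, and $s^\ga f_\la$ is a multiple of $s^{\ga'}f_\nu$ in $R$.
\end{proof}

\begin{corollary}
Let $\lb$ be an ample line bundle on a wonderful $G$-variety $X$. The ring
$\bigoplus_{n\geq0}\Ga(X,\lb^n)$ is generated in degrees at most $c(G)$. For
$k\geq c(G)$ the bundle $\lb^k$ is very ample, and the cone over the
corresponding embedding of $X$ is normal.
\end{corollary}
\begin{proof}
The first claim is immediate from Theorem~A. For $k\geq c(G)$ the same theorem
shows that the section ring of $\lb^k$ is generated in degree one. Hence $\lb^k$
is very ample and its section ring, which is normal, is the coordinate ring of
the cone.
\end{proof}

The orbit closures in $X$ are again wonderful, so the same statements hold for
them. We turn to toroidal varieties, where we combine Theorem~A with the use of
Carath\'eodory's theorem familiar from the toric case \cite{EW,BGT}.

\begin{proof}[Proof of Theorem~B]
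Passing to a finite cover, we may assume that the group acting on $Y$ is
$\widetilde G=G\times C$, with $G$ semisimple and simply connected and $C$ a
torus, and that $\lb$ is linearized. Let $\widetilde G/K$ be the open orbit.
Restriction to this orbit embeds the spaces $\Ga(Y,\lb^n)$ in
$\kk[\widetilde G]$, equivariantly and compatibly with multiplication.

We recall the associated wonderful variety (see \cite{Kn2}, \cite[\S6]{Lu}). Let
$\overline K$ be the spherical closure of $K$. Then $\widetilde G/\overline K$ is
the open orbit of a wonderful $G$-variety $X$. The colors of $Y$ are identified
with the colors $\De$ of $X$, and the valuation cone of $Y$ is defined by the
inequalities $\si\leq0$, for $\si\in\Si$. Restriction to the open orbit of $X$
gives an equivariant homomorphism $R\to\kk[G]$ sending each $s_\si$ to a non zero
constant.

Let $\mathcal X(C)$ be the character group of $C$. For
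$\la=(N,\chi)\in\Z\De\oplus\mathcal X(C)$ put $\la(Q)=N(Q)$, and let $f_\la$ be the
product of $\chi$ with the image of $f_N$. Up to scalars, the $f_\la$ are the
rational functions on $\widetilde G$ which are eigenvectors for $B\times C$ on the
left and for $K$ on the right. Those which are $K$-invariant correspond to a
lattice $\Lambda\supset\Z\Si$ of rank $r$. For $N\in\N\De$ let
$\Ga_\la\subset\kk[\widetilde G]$ be the product of $\chi$ with the image of
$\Ga(X,\lb_N)$.

The description of ample line bundles and their sections in \cite[\S3]{Br1} reads
as follows in the toroidal case. For each closed orbit $Y_i$ there is an
eigensection $f_{E_i}$ of $\lb$ which does not vanish identically on $Y_i$. Since
no color contains $Y_i$, ampleness gives $E_i(Q)\geq1$ for all $Q\in\De$. Put
\[
\cP=\conv(E_i)-\R_{\geq0}\Si .
\]
Then the highest weight vectors of $\Ga(Y,\lb^n)$, for $n\geq1$, are the $f_\la$
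with $\la$ in
\[
\cP_n=\{\la\in n\cP\cap(nE_1+\Lambda)\mid\la(Q)\geq0\text{ for all }Q\in\De\}.
\]
In particular $\Ga_\la\subset\Ga(Y,\lb^n)$ for all $\la\in\cP_n$, by
Proposition~\ref{pcox}.

Let $k\geq r+39$ and $\nu\in\cP_{k+1}$. Write
\[
\nu=\sum_ia_iE_i-\sum_{\si\in\Si}b_\si\si,\qquad a_i,b_\si\geq0,\qquad
\sum_ia_i=k+1 .
\]
By Carath\'eodory's theorem we may assume that at most $r+1$ of the $a_i$ are non
zero. So one of them, say $a_1$, is at least $1$. Let
$b'_\si=b_\si-\lfloor b_\si\rfloor$ and put
\[
\la=\nu-E_1+\sum_\si\lfloor b_\si\rfloor\si
   =(a_1-1)E_1+\sum_{i\neq1}a_iE_i-\sum_\si b'_\si\si .
\]
Then $\la\in k\cP\cap(kE_1+\Lambda)$.

We claim that $\sum_\si b'_\si\si(Q)<r+1$ for every color $Q$. As $|\Si|\leq r$,
this is clear if $\si(Q)\leq1$ for all $\si$. Otherwise $r\geq1$ and, by
Proposition~\ref{pluna}~v), there is $\si$ with $\si(Q)=2$ whose support moves only
$Q$. Then $(\si,\si')$ is a positive multiple of $\si'(Q)$ for every $\si'\in\Si$.
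So $\si'(Q)\leq0$ for $\si'\neq\si$, and the sum is less than $2$.

It follows that the integer $\la(Q)$ is at least $k-r\geq39$ for all $Q$. So
$\la\in\cP_k$, and Theorem~A gives
\[
f_\nu\in\Ga_{E_1+\la}=\Ga_{E_1}\Ga_\la\subset\Ga(Y,\lb)\cdot\Ga(Y,\lb^k).
\]
This proves the surjectivity for all $k\geq r+39$. Iterating, we see that the
section ring of $\lb^k$ is generated in degree one. Since $Y$ is normal, the last
assertion follows.
\end{proof}

\section{The weights of a color}\label{sweights}

It remains to prove the combinatorial statement used for Theorem~A. A color can
be moved by arbitrarily many simple roots, so the root strings in $V_D$ can be
arbitrarily long. We show that this happens only when $\si(D)\geq0$ for all
$\si\in\Si$, and that in this case all but one of these simple roots can be
discarded. Let $S_D$ be the set of simple roots moving $D$. If $D$ is of type $a$
and $\al\in S_D$, we write $\De(\al)=\{D,D_\al\}$. By Proposition~\ref{pluna},
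\begin{equation}\label{epartner}
\beta(D_\al)=\pr{\beta}{\al}-1\leq-1\qquad
\text{for distinct }\al,\beta\in S_D .
\end{equation}
Since $\beta(D_\beta)=1$, the colors $D_\al$ are pairwise distinct.

\begin{lemma}\label{lfew}
Let $D$ be of type $a$ and suppose that $\si(D)<0$ for some $\si\in\Si$. Then
either $|S_D|\leq3$, or $S_D$ consists of the three neighbors of a branch node of
the Dynkin diagram of $G$ and of one further root, different from that node.
\end{lemma}
\begin{proof}
We have $S_D\subset\Si\smallsetminus\{\si\}$. As $\Si$ is a basis of a root system,
at most three elements of $S_D$ are not orthogonal to $\si$. If $\al\in S_D$ is
orthogonal to $\si$, then $\si(D_\al)=-\si(D)>0$, so $\si$ is a simple root which
moves $D_\al$. Hence there are at most two such $\al$.

If there is none, then $|S_D|\leq3$. If there is exactly one, the other elements
of $S_D$ are neighbors of the simple root $\si$, and the claim follows. Suppose
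that there are two, $\al$ and $\al'$. Then $\De(\si)=\{D_\al,D_{\al'}\}$, and
\eqref{epartner} gives $\pr{\beta}{\si}\leq-2$ for every other $\beta\in S_D$. A
node lies on at most one multiple bond, so $|S_D|\leq3$.
\end{proof}

\begin{proposition}\label{pweights}
Let $J\subset\De$ and $D\in I=\De\smallsetminus J$. Let $\ga\in\N\Si$ satisfy
$\ga(Q)>0$ for all $Q\in I$. Then there is $\ga'\in\N\Si$ such that $\ga-\ga'$ is a
sum of elements of $(S\cap\Si)\smallsetminus S_M$, and $\ga'$ satisfies conditions
{\rm a)}, {\rm b)} and {\rm c)} of Proposition~\ref{pdivision} with $m=m(G)$.
\end{proposition}
\begin{proof}
To \emph{delete} a root $\al\in S\cap\Si$ from $\ga$ means to replace $\ga$ by
$\ga-\ga_\al\al$. By \eqref{eneg} this does not decrease $\ga(Q)$ for
$Q\notin\De(\al)$. We first delete all $\al\in S\cap\Si$ with $\De(\al)\subset J$.
So we may assume that $\ga$ satisfies a) and b).

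For $\beta\in S$ let $n_\beta$ be the coefficient of $\beta^\vee$ in the highest
coroot of its simple factor. From the tables in \cite{Bo}, $n_\beta=1$ in type
$\mathsf A$, $n_\beta\leq2$ in the classical types and $n_\beta\leq6$ in general.
The coefficients of three distinct nodes of one factor add up to at most $15$. In
types $\mathsf F_4$ and $\mathsf G_2$ the sum of all the coefficients is at most
$11$.

\emph{Case 1: $D$ is not of type $a$, or $\si(D)<0$ for some $\si\in\Si$.} We take
$\ga'=\ga$. The weights of $V_D$ lie in the convex hull of the Weyl group orbit of
$\om(D)$. So it suffices to show that the value of $\om(D)$ on the highest coroot
of each simple factor is at most $m(G)$. This is clear if $\om(D)$ is a sum of at
most two fundamental weights, or of three distinct ones. By
Proposition~\ref{pluna}~iii) and Lemma~\ref{lfew}, only the second alternative of
that lemma is left. There the value is at most $1+1+2+2=6$ if the branch node
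belongs to a factor of type $\mathsf D$, and at most $3+4+5+4=16$ if it belongs to
a factor of type $\mathsf E$. Any other factor contains at most one element of
$S_D$.

\emph{Case 2: $D$ is of type $a$ and $\si(D)\geq0$ for all $\si\in\Si$.} For
$\al\in S_D$ and $\si\in\Si\smallsetminus\{\al\}$ we have
$\si(D_\al)=\pr{\si}{\al}-\si(D)\leq0$. Together with \eqref{epartner}, this gives
\[
\ga(D_\al)\leq\ga_\al,\qquad\ga(D_\al)+\ga(D_\beta)\leq0
\]
for distinct $\al,\beta\in S_D$. So at most one of the colors $D_\al$ lies in $I$.
If there is one, let $\al_0$ be the corresponding root; then $\ga_{\al_0}>0$. If
there is none, choose any $\al_0\in S_D$ with $\ga_{\al_0}>0$. This is possible
because $\ga(D)=\sum_{\al\in S_D}\ga_\al$ is positive.

Let $\ga'$ be obtained by deleting all roots of $S_D\smallsetminus\{\al_0\}$. Each of
them moves $D$ and a color in $J$, so it is not in $S_M$. Moreover
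$\ga'(Q)\geq\ga(Q)$ for $Q\in I\smallsetminus\{D\}$, and $\ga'(D)=\ga_{\al_0}>0$.
Thus $\ga'$ satisfies a) and b).

To check c), fix $\al\in S$ and put $S'=S_M\cup\supp\ga'\cup\{\al\}$. The weights
$\mu$ to be considered are weights of the simple module of highest weight $\om(D)$
for the Levi subgroup defined by $S'$. Hence
\[
|\pr{\mu}{\al}|\leq\sum n_\beta ,
\]
where $\beta$ runs over the elements of $S_D\cap S'$ in the simple factor of $G$
containing $\al$. We may assume that this factor is not of type $\mathsf F_4$ or
$\mathsf G_2$.

Let $\beta$ be such an element, different from $\al_0$ and $\al$. It does not occur
in $\ga'$ as a spherical root, so it lies in the support of some
$\si\in\Si\smallsetminus\{\beta\}$. Since $\beta\in\Si$, we have
$\pr{\si}{\beta}\leq0$ and $\beta\notin S^p$. By Proposition~\ref{pluna}~iv), the
support of $\si$ is connected and contains a multiple bond. So in a simply laced
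factor there is no such $\beta$, and the sum has at most two terms.

In a factor of type $\mathsf B$ or $\mathsf C$ the connected subdiagrams containing
the double bond are nested. So all such $\beta$ lie in the support of a single non
simple spherical root $\si$. The set $\supp\si\smallsetminus S^p$ has at most two
elements. One of them has positive scalar product with $\si$, and is therefore not
in $\Si$. Hence there is at most one such $\beta$, and the sum has at most three
terms. In all cases the sum is at most $m(G)$.
\end{proof}

\begin{thebibliography}{BGM}

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV, V,
VI}, Hermann, Paris, 1968.

\bibitem[BCG]{BCG} P. Bravi, R. Chiriv\`\i\ and J. Gandini, \emph{Regular functions
on spherical nilpotent orbits in complex symmetric pairs: classical non-Hermitian
cases}, arXiv:1602.07141.

\bibitem[BG1]{BG1} P. Bravi and J. Gandini, \emph{Regular functions on spherical
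nilpotent orbits in complex symmetric pairs: classical Hermitian cases},
arXiv:1612.01300.

\bibitem[BG2]{BG2} P. Bravi and J. Gandini, \emph{Regular functions on spherical
nilpotent orbits in complex symmetric pairs: exceptional cases}, arXiv:1710.11468.

\bibitem[BGM]{BGM} P. Bravi, J. Gandini and A. Maffei, \emph{Projective normality of
model varieties and related results}, Represent. Theory \textbf{20} (2016), 39--93.

\bibitem[BL]{BL} P. Bravi and D. Luna, \emph{An introduction to wonderful varieties
with many examples of type $\mathsf F_4$}, J. Algebra \textbf{329} (2011), 4--51.

\bibitem[Br1]{Br1} M. Brion, \emph{Groupe de Picard et nombres caract\'eristiques des
vari\'et\'es sph\'eriques}, Duke Math. J. \textbf{58} (1989), 397--424.

\bibitem[Br2]{Br2} M. Brion, \emph{The total coordinate ring of a wonderful variety},
J. Algebra \textbf{313} (2007), 61--99.

\bibitem[BLV]{BLV} M. Brion, D. Luna and Th. Vust, \emph{Espaces homog\`enes
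sph\'eriques}, Invent. Math. \textbf{84} (1986), 617--632.

\bibitem[BGT]{BGT} W. Bruns, J. Gubeladze and N. V. Trung, \emph{Normal polytopes,
triangulations, and Koszul algebras}, J. Reine Angew. Math. \textbf{485} (1997),
123--160.

\bibitem[CM]{CM} R. Chiriv\`\i\ and A. Maffei, \emph{Projective normality of complete
symmetric varieties}, Duke Math. J. \textbf{122} (2004), 93--123.

\bibitem[EW]{EW} G. Ewald and U. Wessels, \emph{On the ampleness of invertible sheaves
in complete projective toric varieties}, Results Math. \textbf{19} (1991), 275--278.

\bibitem[F]{F} G. Faltings, \emph{Explicit resolution of local singularities of
moduli-spaces}, J. Reine Angew. Math. \textbf{483} (1997), 183--196.

\bibitem[Ka]{Ka} S. S. Kannan, \emph{Projective normality of the wonderful
compactification of semisimple adjoint groups}, Math. Z. \textbf{239} (2002),
673--682.

\bibitem[Kn1]{Kn1} F. Knop, \emph{The asymptotic behavior of invariant collective
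motion}, Invent. Math. \textbf{116} (1994), 309--328.

\bibitem[Kn2]{Kn2} F. Knop, \emph{Automorphisms, root systems, and compactifications
of homogeneous varieties}, J. Amer. Math. Soc. \textbf{9} (1996), 153--174.

\bibitem[Lu]{Lu} D. Luna, \emph{Vari\'et\'es sph\'eriques de type $A$}, Publ. Math.
Inst. Hautes \'Etudes Sci. \textbf{94} (2001), 161--226.

\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan,
\emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of
Math. \textbf{85} (1967), 383--429.

\bibitem[Pa]{Pa} B. Pasquier, \emph{Vari\'et\'es horosph\'eriques de Fano}, Bull. Soc.
Math. France \textbf{136} (2008), 195--225.

\bibitem[Ru]{Ru} A. Ruzzi, \emph{Normal projectivity of complete symmetric varieties},
arXiv:math/0605435.

\bibitem[Tc]{Tc} A. Tchoudjem, \emph{Normalit\'e projective des vari\'et\'es
magnifiques de rang $1$}, arXiv:1103.4446.

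\end{thebibliography}

\end{document}
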